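\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CPb}{\overline{\C P^{2}}}

\begin{document}

\title{Dissolving four-manifolds built from products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hanke, Kotschick and Wehrheim
that infinitely many connected sums of copies of $S^{2}\times S^{2}$
each have infinitely many exotic symplectic copies which become
standard after a single stabilization. The examples come from the
diagonal and two fibers in the square of a surface of genus four.

We also recover their four-manifolds with finite fundamental groups on
which positive scalar curvature exists only after passing to a covering.
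\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Wall~\cite{W}, a closed simply connected spin
four-manifold of signature zero dissolves into copies of
$S^{2}\times S^{2}$ once enough such copies have been added to it.
The theorem does not say how many are needed. Hanke, Kotschick and
Wehrheim~\cite{HKW} showed that one copy is enough for infinitely many
distinct symplectic manifolds in each of infinitely many homeomorphism
types. The purpose of this paper is to give a simpler proof of that
result, which is Theorem~\ref{t:diss} below.

The main difficulty is to find any simply connected spin symplectic
manifold of signature zero with which to start. The proof
in~\cite{HKW} follows J.~Park~\cite{P}, who balances the algebraic
surfaces of positive signature due to Persson--Peters--Xiao~\cite{PPX}
against elliptic surfaces. Much smaller examples are now known.
Baykur--Hamada~\cite{BH} obtain them from factorizations in spin
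mapping class groups, and there are further examples due to
Akhmedov--Park--Yeung~\cite{APY}. The construction closest to ours is
that of Baykur~\cite{B}. He sums $\Sigma_{2}\times\Sigma_{2}$ along its
diagonal with $T^{4}$, performs eight Luttinger surgeries, and shows by
a detailed calculation with based loops that the result is simply
connected. It is an exotic $\#3(S^{2}\times S^{2})$.

In Section~\ref{s:dissolve} we also use the diagonal, but make no
attempt to keep the manifolds small. Smoothing the union of the
diagonal and two fibers in $\Sigma_{4}\times\Sigma_{4}$ gives a surface
of square zero with a non-separating vanishing cycle. We sum many
copies of the product along this surface, moving the vanishing cycle
to a different place each time, as in the twisted fiber sums of
Lefschetz fibrations, cf.~\cite{OS}. The fundamental group then
vanishes for a formal reason, whatever the framings are, and we are
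free to use the framings to make the sum spin. We need no surfaces of
positive signature, no $K3$ surface or its fiber sums, no Luttinger
surgery and no explicit group presentation.

The remaining ideas are known. The cobordism in
Proposition~\ref{p:diss} is due to Mandelbaum~\cite{Ma} and
Gompf~\cite{Go}. Using it repeatedly until Wall's theorem applies is
the idea of~\cite{HKW}. The effect of stabilization on knot surgery was
studied by Akbulut~\cite{Ak}, Auckly~\cite{Au} and Baykur~\cite{B0}.
We prove what we need of all this. The results we quote are Gompf's
symplectic sum, the theorems of Wall and Freedman, and standard
properties of Seiberg--Witten invariants.

Rosenberg~\cite{Ro} conjectured that a closed manifold with fundamental
group of odd order has a metric of positive scalar curvature whenever
its universal cover has one. In Section~\ref{s:pos} we derive the
four-dimensional counterexamples of~\cite{HKW} from
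Theorem~\ref{t:diss}, for the same groups, both spin and non-spin.

\section{Dissolving sums of products of surfaces}\label{s:dissolve}

All manifolds are smooth and oriented. We write $S=S^{2}\times S^{2}$,
and $kM$ for the connected sum of $k$ copies of $M$.

Let a closed connected surface $F$ of genus $g$ be embedded in closed
connected four-manifolds $M$ and $N$, with framed tubular
neighbourhoods $F\times D^{2}$. Attach $F\times D^{2}\times[0,1]$ to
the top of $(M\sqcup N)\times[0,1]$ along these neighbourhoods,
reflecting $D^{2}$ at one end. This gives a cobordism $V$ from
$M\sqcup N$ to the sum $P$ of $M$ and $N$ along $F$. In particular
$\sigma(P)=\sigma(M)+\sigma(N)$, and we have $e(P)=e(M)+e(N)+4g-4$.
If $M$, $N$ and both copies of $F$ are symplectic, then so is $P$, for
any framings and any orientation-preserving identification of the two
surfaces~\cite{Go1}. The form on $N$ may have to be rescaled, and the
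form on $M$ is unchanged away from $F$.

If $M$ and $N$ are spin, each of the two framings induces a spin
structure on $F$. When these agree, $V$ and $P$ are spin, and we speak
of a \emph{spin sum}. Changing a framing by a map $F\to SO(2)$ changes
the induced spin structure by the mod~$2$ reduction of the
corresponding class in $H^{1}(F;\Z)$. Thus any sum of spin manifolds
becomes a spin sum for a suitable framing in $N$.

\begin{prop}[cf.~\cite{Ma,Go}]\label{p:diss}
Let $P$ be a spin sum of $M$ and $N$ along a torus $T$, with $M$ and
$P$ simply connected. Then $P\# S\cong M\# N^{*}$, where $N^{*}$ is a
simply connected spin manifold obtained from $N$ by surgery on two
circles homotopic to the two factors of $T$. If $N$ is simply
connected, then $N^{*}\cong N\#2S$.
\end{prop}
\begin{proof}
The standard handle decomposition of $T$ decomposes $V$ into a
$1$-handle, two $2$-handles and a $3$-handle. Let $L$ be the level just
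below the $3$-handle. It is spin because $V$ is. Seen from above, $L$
arises from $P$ by surgery on a circle. Surgery on a circle in a simply
connected four-manifold adds an $S^{2}$-bundle over $S^{2}$ as a
summand, and the bundle is trivial if the result is spin.
Hence $L\cong P\# S$.

Seen from below, $L$ arises from $M\# N$ by surgery on two circles,
each running along a factor of $T$ in $M$ and back along the same
factor in $N$. As $M$ is simply connected, they are homotopic, hence
isotopic, to circles in $N$. So $L\cong M\# N^{*}$, and $N^{*}$ is
simply connected and spin because $L$ is. The last claim follows from
the above description of surgery on circles.
\end{proof}

The theorem we want to prove is the following.

\begin{thm}[Hanke--Kotschick--Wehrheim~\cite{HKW}]\label{t:diss}
For infinitely many $l$ there is an infinite family of pairwise
non-diffeomorphic symplectic manifolds $X_{i}$ such that every $X_{i}$
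is homeomorphic to $lS$, and every $X_{i}\# S$ is diffeomorphic to
$(l+1)S$.
\end{thm}

Let $\Sigma$ be a Riemann surface of genus $4$, and give
$W=\Sigma\times\Sigma$ a product K\"ahler form. This is a spin manifold
with $\sigma(W)=0$ and $e(W)=36$. Choose points $p\neq q$ in $\Sigma$,
let $\Delta$ be the diagonal, and consider the complex curve
$$
\Gamma=\Delta\ \cup\ (\Sigma\times\{p\})\ \cup\ (\{q\}\times\Sigma)\ .
$$
Its components form a triangle, with nodes at $(p,p)$, $(q,q)$ and
$(q,p)$. Smoothing the nodes inside small balls, on the model of
$zw=\varepsilon$, gives a connected symplectic surface $C$ of genus
$13$ with
$$
C^{2}=\Delta^{2}+2\cdot3=(2-2\cdot 4)+6=0\ .
$$
Let $\nu C$ be a thin closed tubular neighbourhood of $C$, and let
$W^{\circ}$ be the complement of its interior.

\begin{lem}\label{l:C}
The surface $C$ has the following properties.
\begin{enumerate}
\item There is a non-separating simple closed curve $x\subset C$ which
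is null-homotopic in $W$.
\item The meridian of $C$ is null-homologous in $W^{\circ}$.
\item The map $\pi_{1}(\partial W^{\circ})\to\pi_{1}(W^{\circ})$ is
surjective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x$ be the core of the annulus that replaces one of the nodes.
It lies in a ball, and it does not separate $C$ because the components
of $\Gamma$ form a cycle.

(2) Let $a,b\subset\Sigma\setminus\{p,q\}$ be simple closed curves
meeting transversely in one point. The torus $a\times b$ misses the two
fibers, and meets $\Delta$ transversely in one point, away from the
nodes. Its intersection with $W^{\circ}$ is therefore bounded by a
meridian.

(3) Let $R$ be a regular neighbourhood of $\Gamma$ containing the
smoothing balls and $\nu C$. By the local model of a node
\cite[Section~8.2]{GS}, $R$ is obtained from $\nu C$ by attaching one
$2$-handle for each node. Hence $\pi_{1}(\partial W^{\circ})$ surjects
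onto $\pi_{1}(R\cap W^{\circ})$. By van Kampen's theorem it now suffices
to show that $\pi_{1}(\partial R)$ surjects onto
$\pi_{1}(W\setminus\operatorname{int}R)$. Equivalently,
$\pi_{1}(W\setminus\Gamma)$ should be generated by loops in
$R\setminus\Gamma$.

Removing the further surface $\{p\}\times\Sigma$ leaves
$$
U=\{(u,v)\in W \mid u\neq p,q \ \text{ and }\ v\neq p,u\}\ ,
$$
and $\pi_{1}(U)$ surjects onto $\pi_{1}(W\setminus\Gamma)$ by general
position. Projection to $u$ makes $U$ a fiber bundle over
$\Sigma\setminus\{p,q\}$ with connected fiber. Choose $u_{0}$ in the
base so close to $q$ that $\{u_{0}\}\times\Sigma\subset R$, and
finitely many smooth loops $\gamma_{j}$ at $u_{0}$ generating the
fundamental group of the base. Then choose $v_{0}\neq p$ so close to
$p$ that it lies on no $\gamma_{j}$ and that
$\Sigma\times\{v_{0}\}\subset R$. The group $\pi_{1}(U,(u_{0},v_{0}))$
is generated by loops in the fiber over $u_{0}$ and by the lifts
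$\gamma_{j}\times\{v_{0}\}$. All these lie in $R\setminus\Gamma$.
\end{proof}

This is all we need in order to construct the building block.

\begin{prop}\label{p:Y}
There is a closed simply connected spin symplectic four-manifold $Y$
with $\sigma(Y)=0$ and $e(Y)=4320$, containing a symplectic torus $T$
of square zero with simply connected complement.
\end{prop}
\begin{proof}
Let $c_{1},\dots,c_{26}$ be non-separating simple closed curves on $C$
representing a standard set of generators of $\pi_{1}(C)$. Choose
orientation-preserving diffeomorphisms $\varphi_{i}$ of $C$ with
$\varphi_{i}(x)=c_{i}$. Give $C\times S^{2}$ a product symplectic form
and a spin structure, and choose points $z_{1},\dots,z_{26}$ in the
open northern hemisphere. For each $i$ form the spin symplectic sum
with a copy of $W$, identifying $C\subset W$ with $C\times\{z_{i}\}$ by
$\varphi_{i}$. Do the same over the southern hemisphere. The result $Y$
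is spin and symplectic, with $\sigma(Y)=0$ and
$e(Y)=-48+52\,(36+48)=4320$. The equator $S^{1}$ divides it into two
halves $Y_{\pm}$ with common boundary $C\times S^{1}$.

We claim that each half is simply connected. It is the union of
$C\times\Pi$, where $\Pi$ is a disk with $26$ holes, and of $26$ copies
of $W^{\circ}$. Let $\pi$ be its fundamental group, $H\subset\pi$ the
image of $\pi_{1}(C)$, and $\mu_{i}\in\pi$ the loop in $\Pi$ around the
$i$-th hole. Every $\mu_{i}$ commutes with $H$. By
Lemma~\ref{l:C}(3), the $i$-th copy of $\pi_{1}(W^{\circ})$ has image
$H_{i}=\langle H,\mu_{i}\rangle$ in $\pi$, and by van Kampen's theorem
these subgroups generate $\pi$. Lemma~\ref{l:C}(2) gives
\begin{equation}\label{mu}
\mu_{i}\in[H_{i},H_{i}]=[H,H]\ .
\end{equation}
Hence $\pi=H$, and the $\mu_{i}$ are central in $\pi$. By
Lemma~\ref{l:C}(1), the curve $c_{i}$ becomes trivial when the meridian
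$\mu_{i}$ is killed. As the $c_{i}$ generate $H$, the group $H$ is
generated by the central elements $\mu_{i}$, and so is abelian.
Now~\eqref{mu} shows that all $\mu_{i}$ are trivial, which proves the
claim.

The torus $T=c_{1}\times S^{1}\subset C\times S^{1}$ is Lagrangian and
has square zero. Its complement is the union of the simply connected
spaces $Y_{\pm}\setminus T$ along the connected space
$(C\setminus c_{1})\times S^{1}$. Thus $Y\setminus T$ and $Y$ are simply
connected. In particular the meridian of $T$ bounds in $Y\setminus T$,
so some homology class has intersection number one with $T$. There is
therefore a closed $2$-form on $Y$ restricting to an area form on $T$.
Adding a small multiple of it to the symplectic form makes $T$
symplectic, as in~\cite[Lemma~1.6]{Go1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:diss}]
Let $M_{K}$ be the result of $0$-surgery on the trefoil $K$, and let
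$m\subset M_{K}$ be a meridian of $K$. Since $K$ is fibered,
$E=S^{1}\times M_{K}$ is symplectic with $T_{E}=S^{1}\times m$ as a
symplectic torus~\cite{Th,FS}. We frame $T_{E}$ so that its exterior is
$S^{1}$ times the exterior of $K$, with the push-offs of $m$ being
meridians of $K$. Summing with $E$ along $T_{E}$ is then the knot
surgery of Fintushel--Stern~\cite{FS}. The manifold $E$ is
parallelizable, and $H^{1}(E;\Z/2)\to H^{1}(T_{E};\Z/2)$ is an
isomorphism. So every such sum with a spin manifold is a spin sum, for
a suitable spin structure on $E$.

Fix a neighbourhood $T\times D^{2}\subset Y$ in which all the parallel
tori $T\times\{z\}$ are symplectic. Define $X_{k,n}$ by forming spin
symplectic sums with copies of $(Y,T)$ along $k$ of these tori, and
with copies of $(E,T_{E})$ along $n$ others. This is a spin symplectic
manifold of signature zero and Euler characteristic $4320(k+1)$.

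The complement of any unused parallel torus in $X_{k,n}$ is simply
connected. Indeed, the original $Y\setminus T$ kills $\pi_{1}(T)$ and
$\partial D^{2}$. The fundamental group of each of the $k+n$ attached
pieces is normally generated by the image of $\pi_{1}(T)$, so these
groups die too, and with them the meridians of the $k+n$ tori that
were used. The meridian of the unused torus is a product of these
meridians and $\partial D^{2}$, so it dies as well. In particular,
$X_{k,n}$ is simply connected and $[T]\neq0$. By Freedman's
theorem~\cite{F}, closed simply connected smooth four-manifolds with
isomorphic intersection forms are homeomorphic. Hence $X_{k,n}$ is
homeomorphic to $lS$ with $l=2160(k+1)-1$.

Next we dissolve. Proposition~\ref{p:diss} gives
\begin{align}
X_{k,n}\# S&\cong X_{k-1,n}\# Y\#2S &&(k\geq1)\ ,\label{Y}\\
X_{0,n}\# S&\cong X_{0,n-1}\# E^{*} &&(n\geq1)\ .\label{E}
\end{align}
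Here $E^{*}$ is obtained from $E$ by surgery on two fixed circles, so
there are at most four possibilities for it, according to the framings.
It is simply connected and spin with $\sigma=0$ and $e=4$, and thus has
the intersection form of $S$. By Wall's theorem~\cite{W}, closed simply
connected four-manifolds with isomorphic intersection forms are
diffeomorphic after adding sufficiently many copies of $S$. We can
therefore fix an $r\geq1$, independent of $k$ and $n$, such that
$$
Y\# rS\cong(2159+r)S \qquad\text{and}\qquad E^{*}\# rS\cong(1+r)S
$$
for all the possible $E^{*}$. Let $k\geq r$. Applying~\eqref{Y} $k$
times, we find
$$
X_{k,n}\# S\cong X_{0,n}\# kY\#(k+1)S\ .
$$
By~\eqref{E} and the choice of $r$, we have for $n\geq1$
$$
X_{0,n}\#(k+1)S\cong X_{0,n-1}\# E^{*}\# kS\cong X_{0,n-1}\#(k+1)S\ .
$$
Thus we may replace $X_{0,n}$ by $X_{0,0}=Y$, and then dissolve the
copies of $Y$ one at a time:
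$$
X_{k,n}\# S\cong(k+1)Y\#(k+1)S\cong(l+1)S\ .
$$

Finally we fix $k\geq r$ and let $n$ vary. Regard the Seiberg--Witten
invariant $SW$ of a simply connected four-manifold with $b_{2}^{+}>1$
as an element of the group ring of $H_{2}$. Its support is the finite
set of basic classes. It is non-zero for symplectic manifolds, by
Taubes~\cite{T}. Knot surgery along a torus of square zero with simply
connected complement multiplies it by $\Delta_{K}(t^{2})$, where $t$ is
the class of the torus and $\Delta_{K}$ is the Alexander polynomial;
see~\cite{FS} and, for this formulation, \cite[Lecture~3]{FS2}. So
$$
SW(X_{k,n})=SW(X_{k,0})\cdot(t^{2}-1+t^{-2})^{n}\ ,
\qquad SW(X_{k,0})\neq0\ .
$$
Take a coset of $\Z[T]$ on which $SW(X_{k,0})$ is non-zero. The extreme
terms of the product on this coset are basic classes of $X_{k,n}$
differing by $j[T]$ with $j\geq4n$. A given manifold has only finitely
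many basic classes for each of its two orientations, so their non-zero
differences have bounded divisibility. Hence each diffeomorphism type
occurs for only finitely many $n$, and we can choose the $X_{i}$ from
among the $X_{k,n}$.
\end{proof}

\begin{rem}
The proof gives $l=2160j-1$ for all sufficiently large $j$. As
in~\cite{HKW}, the threshold comes from Wall's theorem and is not
explicit. The further results of~\cite{HKW} on the geography of
manifolds of non-zero signature are not treated here.
\end{rem}

\section{Positive scalar curvature on universal covers}\label{s:pos}

We now turn to the application. Its spin case is proved as
in~\cite{HKW}. For the non-spin case, where~\cite{HKW} uses elliptic
surfaces, we simply blow up. The non-spin case with $G=\Z/2$ is due to
LeBrun~\cite{LB}.

\begin{thm}[Hanke--Kotschick--Wehrheim~\cite{HKW}]\label{t:psc}
Let $G$ be a non-trivial finite group acting freely on $S^{3}$. Then
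$G$ is the fundamental group of closed smooth four-manifolds, both spin
and non-spin, which have no metric of positive scalar curvature
although their universal covers have one.
\end{thm}
\begin{proof}
Let $d\geq2$ be the order of $G$, let $A$ be the complement of an open
ball in $S^{3}/G$, and set $Q=\partial(A\times D^{2})$. The orientable
three-manifold $A$ is parallelizable, so $Q$ is spin. The universal
cover $\tilde A$ is $S^{3}$ minus $d$ balls. Thus
$\tilde A\times D^{2}$ is a boundary connected sum of $d-1$ copies of
$S^{2}\times D^{3}$, and its boundary is $(d-1)S$. This is a simply
connected $G$-covering of $Q$. It follows that $\pi_{1}(Q)=G$ and
$e(Q)=2$, whence $b_{1}(Q)=b_{2}(Q)=0$.

Let $X$ be one of the manifolds in Theorem~\ref{t:diss}, and put
$$
M=X\# Q\ ,\qquad M'=X\# Q\#\CPb\ .
$$
Both have fundamental group $G$; the first is spin and the second is
not. Kotschick--Morgan--Taubes~\cite{KMT} showed that the connected sum
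of a symplectic four-manifold with $b_{2}^{+}>1$ and a four-manifold
with $b_{1}=b_{2}^{+}=0$ has a non-zero Seiberg--Witten invariant. This
applies to $M$ and to $M'$. As they have $b_{2}^{+}=l>1$, neither
carries a metric of positive scalar curvature~\cite{Wi}.

The universal cover of $M$ is $dX\#(d-1)S$. Since $d\geq2$ and
$X\# S\cong(l+1)S$, the copies of $X$ dissolve one after the other, and
$$
\tilde M\cong(dl+d-1)S\ ,\qquad \tilde M'\cong\tilde M\# d\,\CPb\ .
$$
Both $S$ and $\CPb$ have metrics of positive scalar curvature, and in
dimensions $\geq3$ this property passes to connected sums~\cite{GL,SY}.
\end{proof}

Cyclic groups of odd order act freely on $S^{3}$, so
Theorem~\ref{t:psc} contains the counterexamples to Rosenberg's
conjecture mentioned in the introduction.

\end{document}
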